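# Unions of random spanning trees: a proof by swapping one edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the number of repeated edges among $k$ independent uniform spanning trees of $K_n$. James, Larson, Montealegre and Salmon proved that $M$ is close in total variation to a Poisson variable of mean $k(k-1)$ when $k=O(n^\alpha)$ and $\alpha<1/9$. We give a one-page proof from first principles, which does not use even Cayley's formula. It bounds the distance by $24k^2/n$, and the resulting range $k=o(\sqrt n)$ is optimal. We also give a short direct proof of their law of the iterated logarithm for the number of spanning trees of $G(n,p)$.

## 1. Introduction

We identify a tree with its edge set. Let $T_1,\dots,T_k$ be independent uniform spanning trees of $K_n$, and put
$$M=k(n-1)-|T_1\cup\dots\cup T_k|,\qquad \lambda=k(k-1).$$
Let $Z$ be Poisson with mean $\lambda$, and write
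$$d(n,k)=\frac12\sum_{a\ge0}\bigl|\mathbb P(M=a)-\mathbb P(Z=a)\bigr|$$
for the total variation distance.

### Previous results

Janson [9] proved that $d(n,k)\to0$ for fixed $k$, by the method of moments. The best result we know for growing $k$ is the main theorem of James, Larson, Montealegre and Salmon [8, Theorem 1.2]:

> If $0<\alpha<1/9$ and $k=O(n^\alpha)$, then $d(n,k)\to0$.

Their proof enumerates tuples of trees twice and truncates both the value of $M$ and the vertex degrees. It relies on Cayley's formula, Kirchhoff's formula for edge probabilities, Rayleigh monotonicity, negative correlation of edges, Grimmett's bound on the number of spanning trees, and Moon's bound on the maximum degree of a random tree.

Shorter proofs are known for $k=2$, a case implicit in work of Moon (see [4]). Dey and Terlov [6, Theorem 4.4] and Bóna, Burghart and Wagner [4, Theorem 3] combine a general Stein–Chen approximation theorem with the independence of vertex-disjoint edges in a uniform tree. The latter authors obtain $d(n,2)\le27/n$. Bojko and Wróbel [3] study the mean and variance of $M$ for general $k$.

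### What is new

**Theorem 1.** *For all $n\ge2$ and $k\ge1$,*
$$d(n,k)\le\frac{24k^2}{n}.$$

This contains the theorem of [8] and extends it to all $k=o(\sqrt n)$. Our main contribution is the proof, which is entirely contained in Section 2. It uses none of the tools listed above and quotes no other theorem. It consists of an edge swap, a union bound and a telescoping sum.

The last two sections are supplements. Section 3 shows that the range $k=o(\sqrt n)$ cannot be enlarged. Section 4 gives a short proof of the other theorem of [8], the law of the iterated logarithm.

### Sources of the ideas

Our strategy is the size-bias form of the Stein–Chen method [2, 5]. We prove the one estimate needed from that method in Step 3 below. Moves that add one edge to a tree and delete another are familiar from the Markov chain tree theorem [1]. The existence of a coupling like that of Step 1 follows, for any graph, from the work of Feder and Mihail [7]. On $K_n$ it can be written down explicitly and checked in three lines.

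## 2. Proof of Theorem 1

If $k=1$ then $M=Z=0$, so assume $k\ge2$. By symmetry, a uniform spanning tree contains a given edge with probability $(n-1)/\binom n2=2/n$.

Write $q_a=\mathbb P(M=a)$ and $\pi_a=\mathbb P(Z=a)$. The Poisson law satisfies $a\pi_a=\lambda\pi_{a-1}$. We show that $q$ nearly satisfies the same recurrence, and deduce that $q$ is close to $\pi$.

### Step 1. Swapping an edge into a tree

Fix an edge $e=uv$ of $K_n$. Given a spanning tree $T$, choose $u$ or $v$ by a fair coin. Let $f$ be the edge at the chosen end of the $u$–$v$ path in $T$, and put
$$T^e=T-f+e.$$
This is a spanning tree containing $e$. If $e\in T$, then $f=e$ and $T^e=T$.

**Claim.** *If $T$ is uniform, then $T^e$ is uniform among the spanning trees containing $e$.*

Indeed, let $S$ be such a tree, and let $U\ni u$ and $V\ni v$ be the vertex sets of the two components of $S-e$. When the coin chooses $u$, the trees that produce $S$ are exactly $S-e+uw$ with $w\in V$. When it chooses $v$, they are exactly $S-e+vw$ with $w\in U$. So every $S$ comes from exactly $|U|+|V|=n$ of the equally likely pairs (tree, coin).

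### Step 2. The recurrence nearly holds

Let $c(e)$ be the number of indices $i$ with $e\in T_i$. An edge lying in $c\ge1$ of the trees contributes $c-1=\binom c2\cdot\frac2c$ to $M$. Therefore
$$M=\sum_{i<j}\ \sum_{e\in T_i\cap T_j}\frac{2}{c(e)}.\tag{1}$$

Now fix $e$ and swap it into both $T_1$ and $T_2$, using independent coins. Call the deleted edges $f_1$ and $f_2$. Let $M'$ and $c'\ge2$ be the values of $M$ and $c(e)$ for the new tuple $(T_1^e,T_2^e,T_3,\dots,T_k)$. By Step 1, the new tuple has the law of the old one conditioned on $e\in T_1\cap T_2$, an event of probability $(2/n)^2$.

Let $g:\mathbb Z\to[-1,1]$ be any function. Multiply (1) by $g(M)$ and take expectations. By symmetry, every choice of edge and of pair $i<j$ contributes equally, so
$$\mathbb E[Mg(M)]=\binom k2\binom n2\frac{4}{n^2}\,\mathbb E\Bigl[\frac2{c'}\,g(M')\Bigr]=\lambda\Bigl(1-\frac1n\Bigr)\mathbb E\Bigl[\frac2{c'}\,g(M')\Bigr].\tag{2}$$

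Call the outcome *bad* if $e\in T_j$ for some $j$, or if $f_i\in T_j$ for some $i\in\{1,2\}$ and $j\ne i$. The edge $f_i$ depends only on $T_i$ and its coin, so it is independent of $T_j$ for $j\neq i$. Thus each of these $3k-2$ events has probability $2/n$, and
$$\mathbb P(\text{bad})\le(6k-4)/n.$$

If the outcome is not bad, then $c'=2$, and the union of the trees loses the two distinct edges $f_1,f_2$ and gains $e$. Hence $M'=M+1$ and $\frac2{c'}g(M')=g(M+1)$. In every outcome, both $\frac2{c'}g(M')$ and $g(M+1)$ lie in $[-1,1]$. So (2) gives
$$\bigl|\mathbb E[Mg(M)]-\lambda\,\mathbb E\,g(M+1)\bigr|\le\lambda\Bigl(\frac1n+2\,\mathbb P(\text{bad})\Bigr)\le\frac{12k\lambda}{n}=:\varepsilon.$$
Taking $g(a)$ to be the sign of $aq_a-\lambda q_{a-1}$, we obtain
$$\sum_{a\ge1}|aq_a-\lambda q_{a-1}|\le\varepsilon.\tag{3}$$

### Step 3. Telescoping

Since $\lambda$ is a positive integer, we may put $r=q_\lambda/\pi_\lambda$ and $x_a=|q_a-r\pi_a|$. Then $x_\lambda=0$. For $a\ge1$ let
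$$y_a=ax_a-\lambda x_{a-1}=\lambda(x_a-x_{a-1})+(a-\lambda)x_a.$$
Because $a\pi_a=\lambda\pi_{a-1}$, the triangle inequality gives $|y_a|\le|aq_a-\lambda q_{a-1}|$.

Take integers $0\le s\le\lambda\le t$. Add the $y_a$ with $\lambda<a\le t$ and subtract those with $s<a\le\lambda$. The differences $x_a-x_{a-1}$ telescope, and (3) yields
$$\lambda(x_s+x_t)+\sum_{s<a\le t}|a-\lambda|\,x_a\le\varepsilon.$$
We use this in two ways.

- Taking $s=0$ and $t\to\infty$ gives $\sum_{a\ge0}|a-\lambda|x_a\le\varepsilon$. So the $x_a$ with $|a-\lambda|>\sqrt\lambda$ sum to at most $\varepsilon/\sqrt\lambda$.
- Taking $s=\lambda-j$ and $t=\lambda+j$ gives $x_{\lambda-j}+x_{\lambda+j}\le\varepsilon/\lambda$ for $1\le j\le\sqrt\lambda$. So the remaining $x_a$ also sum to at most $\varepsilon/\sqrt\lambda$.

Finally, $|1-r|=\bigl|\sum_a(q_a-r\pi_a)\bigr|\le\sum_a x_a$. Hence
$$d(n,k)\le\frac12\Bigl(\sum_a x_a+|1-r|\Bigr)\le\sum_a x_a\le\frac{2\varepsilon}{\sqrt\lambda}=\frac{24k\sqrt\lambda}{n}\le\frac{24k^2}{n}.\qquad\blacksquare$$

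## 3. The range is optimal

**Proposition 2.** *Let $k=k(n)$. Then $d(n,k)\to0$ if and only if $k=o(\sqrt n)$. If $k/\sqrt n\to\infty$, then $d(n,k)\to1$.*

*Proof.* Given Theorem 1, we need only a lower bound on $d(n,k)$ for $k\ge4$. We compare the gap $\Delta=\lambda-\mathbb EM$ between the two means with the standard deviations.

*The mean.* Taking $g=1$ in (2) gives
$$\mathbb EM\le\lambda\,\mathbb E[2/c']\le\lambda\bigl(1-\tfrac13\mathbb P(c'>2)\bigr).$$
Moreover,
$$\mathbb P(c'>2)=1-(1-2/n)^{k-2}\ge1-\exp(-k/n)\ge\tfrac12\min(k/n,1).$$
Since $\sqrt\lambda\ge3k/4$, we get
$$\theta:=\Delta/\sqrt\lambda\ \ge\ \tfrac18\min(k^2/n,\,k).$$

*The variance.* Let $H$ be a fixed set of edges, $T$ a uniform tree, and $Y=|T\cap H|$. Step 1 and the inequality $|T^e\cap H|\le Y+1$ give
$$\mathbb E[Y^2]=\sum_{e\in H}\mathbb P(e\in T)\,\mathbb E|T^e\cap H|\le(\mathbb EY)(\mathbb EY+1).$$
Thus $\operatorname{Var}Y\le\mathbb EY=2|H|/n$.

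Given all the trees except $T_i$, the variable $M$ is a constant plus $|T_i\cap H|$, where $H=\bigcup_{j\ne i}T_j$. Its conditional variance is therefore at most $2(k-1)$. The Efron–Stein inequality [12, Theorem 3.1] says that the variance of a function of independent variables is at most the sum of these expected conditional variances. So $\operatorname{Var}M\le2\lambda$.

*The comparison.* Couple $M$ and $Z$ so that $\mathbb P(M\ne Z)=d(n,k)$. Then $\operatorname{Var}(Z-M)\le2\operatorname{Var}Z+2\operatorname{Var}M\le6\lambda$. By Cauchy–Schwarz,
$$\Delta^2=\bigl(\mathbb E[(Z-M)\mathbf 1_{Z\ne M}]\bigr)^2\le d(n,k)\,(\Delta^2+6\lambda).$$
Hence $d(n,k)\ge\theta^2/(\theta^2+6)$. This is bounded away from $0$ along any subsequence on which $k/\sqrt n$ is bounded away from $0$. It tends to $1$ if $k/\sqrt n\to\infty$. $\blacksquare$

## 4. The law of the iterated logarithm

Fix $0<p<1$, and join each pair of positive integers independently with probability $p$. Let $X_n$ be the number of spanning trees of the graph induced on $\{1,\dots,n\}$. Put
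$$\mu_n=\log(p^{n-1}n^{n-2}),\qquad \sigma=\sqrt{2(1-p)/p}.$$

**Theorem 3** ([8, Theorem 1.4]). *Almost surely,*
$$\limsup_{n\to\infty}\frac{\log X_n-\mu_n}{\sigma\sqrt{2\log\log n}}=1.$$

As in [8] and in Janson's earlier work [10], the point is that $\log X_n$ is governed by the number of edges. The proof in [8] obtains one direction from high moments of the tree count in $G(n,m)$ and quotes the other from [10]. We obtain both at once from a determinant, using four standard facts.

- **Matrix-tree theorem.** An $n$-vertex graph with Laplacian $L$ has $\frac1n\det(L|_{\mathbf 1^\perp})$ spanning trees.
- **Hoeffding's inequality** [12, Theorem 2.8]. A sum of independent centred variables, lying in intervals of lengths $\ell_j$, exceeds $t$ in absolute value with probability at most $2\exp(-2t^2/\sum_j\ell_j^2)$.
- **Nets** [11, Lemmas 5.2 and 5.4]. There is a set $\mathcal N$ of at most $9^n$ unit vectors in $\mathbb R^n$ such that every symmetric matrix $W$ has operator norm $\|W\|\le2\max_{x\in\mathcal N}|x^{\mathsf T}Wx|$.
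- **Khinchin's law of the iterated logarithm.** If $S_m$ is the centred number of successes in the first $m$ of a sequence of independent Bernoulli($p$) trials, then almost surely $\limsup_m S_m/\sqrt{2p(1-p)m\log\log m}=1$.

*Proof.* Let $A$ be the adjacency matrix of the graph on $\{1,\dots,n\}$, and put
$$W=A-\mathbb EA,\qquad D=\operatorname{diag}(W\mathbf 1),\qquad B=\frac{D-W}{np}.$$
The Laplacian is $L=np(I+B)-p\mathbf 1\mathbf 1^{\mathsf T}$, and $B$ is symmetric with $B\mathbf 1=0$. The matrix-tree theorem therefore gives
$$X_n=p^{n-1}n^{n-2}\det(I+B).\tag{4}$$

For a unit vector $x$ we have $x^{\mathsf T}Wx=\sum_{u<v}2x_ux_vW_{uv}$ and $\sum_{u<v}(2x_ux_v)^2\le2$. Each diagonal entry of $D$ is a sum of $n-1$ independent centred Bernoulli variables. Hoeffding's inequality and union bounds give
$$\mathbb P(\|W\|>4\sqrt n)\le2\cdot9^n\exp(-4n),\qquad \mathbb P(\|D\|>np/4)\le2n\exp(-np^2/8).$$
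Both bounds are summable in $n$. By Borel–Cantelli, almost surely for all large $n$ we have $\|B\|\le1/2$ and
$$\operatorname{tr}(B^2)=\frac{|W\mathbf 1|^2+\sum_{u\ne v}W_{uv}^2}{(np)^2}\le\frac{16n^2+n^2}{(np)^2}=\frac{17}{p^2}.$$
Apply the inequality $|\log(1+z)-z|\le z^2$, valid for $|z|\le1/2$, to the eigenvalues of $B$. By (4), almost surely for all large $n$,
$$|\log X_n-\mu_n-\operatorname{tr}B|\le17/p^2.\tag{5}$$

Order the pairs of positive integers by their larger element, breaking ties by the smaller. Let $S_m$ be the number of edges among the first $m$ pairs, minus $pm$. With $N=\binom n2$ we have $\operatorname{tr}B=2S_N/(np)$. So (5) gives
$$\frac{\log X_n-\mu_n}{\sigma\sqrt{2\log\log n}}=\frac{S_N}{b_n}+o(1),\qquad b_n=n\sqrt{p(1-p)\log\log n}.$$
Uniformly for $\binom n2\le m<\binom{n+1}2$, we have $|S_m-S_N|\le n=o(b_n)$ and $\sqrt{2p(1-p)m\log\log m}\sim b_n$. Khinchin's law therefore gives $\limsup_n S_N/b_n=1$ almost surely. $\blacksquare$

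**Remark.** Let $X_{n,m}$ be the number of spanning trees of $G(n,m)$, where $m\ge\delta n^2$ and $n\ge2/\delta$. The moment bound $\mathbb E[X_{n,m}^k]\le C^k(\mathbb EX_{n,m})^k$ of [8, Lemma 4.1] in fact holds for every $k$, with $C=\exp(2/\delta)$. The matrix-tree theorem and the AM–GM inequality give Grimmett's bound $X_{n,m}\le n^{n-2}(m/N)^{n-1}$. Hence, for every outcome,
$$\mathbb EX_{n,m}=n^{n-2}\prod_{i=0}^{n-2}\frac{m-i}{N-i}\ \ge\ n^{n-2}\Bigl(\frac mN\Bigr)^{n-1}\Bigl(1-\frac nm\Bigr)^{n}\ \ge\ \exp(-2/\delta)\,X_{n,m}.$$
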